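\documentclass[paper=a4, DIV=12]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}^1}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\Next}{Next}
\DeclareMathOperator{\Prev}{Prev}

\title{Rigidity of the saddle connection complex\\ via the circle of slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

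\begin{abstract}
We give a short, self-contained proof of the theorem of Disarlo--Randecker--Tang and Pan that isomorphisms between saddle connection complexes of half-translation surfaces come from affine diffeomorphisms. We recover the cyclic order of slopes first and the triangles afterwards. The only tool is repeated flipping of the tallest edge of a triangulation. The proof also exposes one exception to the theorem as previously stated: for the sphere with four poles and no other marked points, the affine group has index two in the automorphism group of the complex.
\end{abstract}

\section{Introduction}

The saddle connections on a half-translation surface $(S,q)$ are the vertices of its \emph{saddle connection complex} $\A(S,q)$, in which a set of vertices spans a simplex when no two of them cross. Affine diffeomorphisms take saddle connections to saddle connections, and so give isomorphisms of these complexes. Disarlo, Randecker, and Tang \cite{DRT} and, independently, Pan \cite{Pan} showed that the isomorphism can be converted back into an affine diffeomorphism. This paper gives an elementary proof of their result.

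As in \cite{DRT,Pan}, removable singularities and simple poles are allowed, and affine diffeomorphisms may reverse orientation. Two surfaces then play a special role. One is the \emph{once-marked torus}. The other is the \emph{pillowcase}, a sphere whose singularities are exactly four poles. A pillowcase has two saddle connections of each slope that occurs. Exchanging the two in every slope defines an automorphism $\iota$ of its complex (Lemma~\ref{swap}).

\begin{thm}[Rigidity]\label{main}
Let $\phi\colon\A(S,q)\to\A(S',q')$ be a simplicial isomorphism between the saddle connection complexes of two half-translation surfaces. Then the surfaces are affine equivalent, and the following hold.
\begin{enumerate}[(i)]
\item If $(S,q)$ is neither a once-marked torus nor a pillowcase, then exactly one affine diffeomorphism $(S,q)\to(S',q')$ induces $\phi$.
\item If $(S,q)$ is a once-marked torus, then exactly two do.
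\item If $(S,q)$ is a pillowcase, then exactly one of $\phi$ and $\phi\circ\iota$ is induced by an affine diffeomorphism, and that diffeomorphism is unique.
\end{enumerate}
\end{thm}

Part (iii) is a correction. The pillowcase satisfies the hypotheses of \cite[Theorem 1]{DRT} and \cite[Theorem 1.1]{Pan}, but $\iota$ sends the sides of a triangle to three saddle connections that bound no triangle. Thus $\iota$ is not affine, and those statements fail for this one affine equivalence class. For every other surface, Theorem~\ref{main} is their full statement. In all cases, the complex determines the surface up to affine equivalence.

\paragraph{Overview of the paper}
Section~\ref{sec:flat} fixes notation and treats the example of the pillowcase. Section~\ref{sec:split} studies the sequences of triangulations obtained by always flipping a tallest edge. The proof then has four steps.
\begin{enumerate}
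\item \textbf{Corners (Corollary~\ref{corners}):} $\phi$ preserves the relation of being two sides of a triangle.
\item \textbf{Slopes (Proposition~\ref{circle}):} $\phi$ acts on slopes by a homeomorphism $h$ of $\RP$.
\item \textbf{Triangles (Proposition~\ref{triangles}):} The sides of a convex quadrilateral are singled out by minimising angles with its diagonals. Hence $\phi$ preserves triangles, unless the surface is a pillowcase.
\item \textbf{Linearity (Proposition~\ref{affine}):} The average derivative of the resulting piecewise affine map is unchanged by flips. It therefore induces $h$, and this forces the derivative to be constant.
\end{enumerate}
Beyond plane geometry, we use only the two basic facts (F1) and (F2) in Section~\ref{sec:flat}.

\paragraph{Combinatorial rigidity for surfaces}
Theorem~\ref{main} belongs to a line of results that starts with Ivanov's theorem on the curve complex \cite{Iva}. Its closest topological relative is the theorem of Irmak and McCarthy on the arc complex \cite{IM}. Saddle connections were studied as vertices of the arc complex by Minsky and Taylor \cite{MT}.

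\paragraph{Relations to other work}
Both earlier proofs identify the triangles first, through a detailed study of links \cite{DRT} or of embedded polygons \cite{Pan}. They then check that orientations are consistent, build a homeomorphism, and make it affine using the theorem of Duchin, Leininger, and Rafi \cite{DLR} that cylinder curves determine the affine class. Knowing the order of slopes in advance removes most of the case analysis and settles the orientations at once. We do not need cylinders, unique ergodicity, or the connectedness of the flip graph \cite{Tah} as inputs.

Several ingredients have earlier sources. Flipping tallest edges is a geometric form of Agol's maximal splitting \cite{Agol}, and Proposition~\ref{shrink} is essentially contained in \cite[Theorem 2.16]{BDGGS}. Step~1 is a version of the extension of triangles to pentagons in \cite{DRT,Pan}, and the final gluing of affine triangles is as in those papers. Slopes were used to study the coarse geometry of the complex in \cite{DPRT}. The averaging in Step~4 is in the spirit of Schwartzman's asymptotic cycles \cite{Sch}. The tetrahedron is also a familiar exceptional triangulation in cluster theory; see for instance \cite{BY}. To our knowledge, the arguments in Steps~2--4 and the pillowcase exception are new.

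\section{Half-translation surfaces and saddle connections}\label{sec:flat}

A \emph{half-translation surface} $(S,q)$ is a closed connected surface with a finite non-empty set of \emph{singularities} and, on their complement, an atlas with transition maps $z\mapsto\pm z+c$. Each singularity is a cone point whose angle is a positive multiple of $\pi$. It is a \emph{pole} if the angle is $\pi$. An \emph{affine diffeomorphism} is a homeomorphism that matches the singularities and is affine in charts.

A \emph{saddle connection} $a$ is a straight segment that meets the singularities exactly at its ends. It has a \emph{holonomy vector} in $\R^2$, defined up to sign, and a slope $\slope(a)\in\RP=\R/\pi\Z$. Two distinct saddle connections \emph{cross} if their interiors meet. Parallel ones never cross. We use the following standard facts; see \cite{Zor,Tah} for background.
\begin{enumerate}[(F1)]
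\item Only finitely many saddle connections have length below any given bound.
\item Every simplex of $\A(S,q)$ lies in a maximal one, called a \emph{triangulation}. A triangulation cuts the surface into Euclidean triangles with corners at the singularities, and all triangulations have the same finite number of edges.
\end{enumerate}

\subsection{Triangles and flips}

By a \emph{triangle} we mean a triangle of some triangulation. A saddle connection that meets the interior of a triangle crosses one of its sides. Hence a triangle belongs to every triangulation that contains its sides. The three sides have different slopes, so each edge of a triangulation borders two distinct triangles.

For non-parallel $a,b$, let $\angle(a,b)\in(0,\pi)$ be the anticlockwise angle from $\slope(a)$ to $\slope(b)$. Write $a\to b$ if some triangle has a corner that is swept out by turning anticlockwise from $a$ to $b$. The angle of this corner is $\angle(a,b)$. We say that $a$ and $b$ \emph{form a corner} if $a\to b$ or $b\to a$. We write $[a,b,c]$ for a triangle whose corners are $a\to b\to c\to a$. This is the anticlockwise order of the three slopes.

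Suppose two distinct triangles have the same three sides. Then they make up the whole surface, and their six corners are glued around a single point of angle $2\pi$. So this happens only on a once-marked torus. Conversely, the two triangles of any triangulation with three edges have the same sides.

Let $a$ be an edge of a triangulation $\T$. The two triangles bordering $a$ are the \emph{halves} of a quadrilateral $Q$, some of whose sides may be identified. We call $a$ \emph{flippable} if $Q$ is strictly convex. The \emph{flip} then replaces $a$ by the other diagonal, its \emph{flip partner}. Any saddle connection that can replace $a$ in $\T$ must be a diagonal of $Q$. Therefore, simplicial isomorphisms preserve triangulations, flips, and flip partners.

\begin{rem}[Labelling a flip]\label{labels}
Let $a$ be flippable with flip partner $x$, and let $[a,b,c]$ and $[a,e,f]$ be the halves of $Q$; see Figure~\ref{fig}. The flip creates the triangles $[x,f,b]$ and $[x,c,e]$. The opposite sides $b,e$ have slopes in the anticlockwise arc from $\slope(a)$ to $\slope(x)$, and $a\to b\to x$ and $a\to e\to x$. The sides $c,f$ have slopes in the complementary arc.
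\end{rem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (0,1.8) -- node[above right]{$b$} (2.2,0) -- node[below right]{$c$} (0,-1.3)
 -- node[below left]{$e$} (-1.5,0) -- node[above left]{$f$} (0,1.8);
\draw (0,1.8) -- node[right,pos=0.33]{$a$} (0,-1.3);
\draw[dashed] (-1.5,0) -- node[above,pos=0.65]{$x$} (2.2,0);
\begin{scope}[xshift=5cm,yshift=-1.3cm]
\draw (0,0) -- node[below]{$\bar a$} (2,0) -- node[below]{$\bar a$} (4,0)
 -- node[right]{$\bar c$} (3,1.6) -- node[right]{$\bar c$} (2,3.2)
 -- node[left]{$\bar b$} (1,1.6) -- node[left]{$\bar b$} (0,0);
\draw (1,1.6) -- node[above]{$a$} (3,1.6) -- node[right]{$b$} (2,0) -- node[left]{$c$} (1,1.6);
\end{scope}
\end{tikzpicture}
\caption{Left: the labelling of a flip. Right: the unfolded pillowcase in the proof of Proposition~\ref{triangles}.}
\label{fig}
\end{figure}

\subsection{The pillowcase}

The double cover of a pillowcase branched over its poles is a flat torus. Hence every pillowcase is affine equivalent to the quotient of $\R^2$ by the maps $z\mapsto\pm z+2u$, $u\in\Z^2$, with singularities the image of $\Z^2$. In this model, each primitive vector $\pm v\in\Z^2$ gives exactly two saddle connections $a(v,0)$ and $a(v,1)$. The preimage of $a(v,i)$ is the family of lines $\det(v,z)\in i+2\Z$.

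\begin{lem}[A non-affine automorphism]\label{swap}
The involution $\iota$ exchanging $a(v,0)$ and $a(v,1)$ for all $v$ is an automorphism of the saddle connection complex of the pillowcase. It is not induced by an affine diffeomorphism.
\end{lem}

\begin{proof}
For $v\ne\pm w$, the saddle connections $a(v,i)$ and $a(w,j)$ cross exactly when their families of lines meet outside $\Z^2$. Change basis so that $v=(1,0)$ and $w=(p,d)$, where $d=|\det(v,w)|$. The families meet at the points
\[
\Bigl(\frac{pi-j+2k}{d},\; i+2m\Bigr),\qquad k,m\in\Z .
\]
So the two saddle connections never cross if $d=1$, and always cross if $d\geq3$. If $d=2$, then $p$ is odd and they cross exactly when $i\neq j$. These conditions are unchanged when both $i$ and $j$ are switched, so $\iota$ is an automorphism.

Consider the triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$. The map $\iota$ takes its sides to three saddle connections joining the pole $(1,1)$ to the three other poles. These do not bound a triangle.
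\end{proof}

\section{Splitting sequences}\label{sec:split}

Call a slope $\theta$ \emph{generic} if it is not the slope of a saddle connection. By (F1), all but countably many slopes are generic. For any $\theta$, let $\height_\theta(a)$ be the extent of $a$ measured perpendicularly to $\theta$. We picture $\theta$ as horizontal.

Fix a generic $\theta$. Each triangle then has a top, a middle, and a bottom vertex, and its \emph{middle corner} contains a horizontal direction in its interior. Let $c$ be a tallest edge of a triangulation. It joins the top and bottom vertices in both triangles that it borders. Their union is therefore strictly convex, and $c$ is flippable. The flip partner joins the two middle vertices. Its height is the height of $c$ minus the heights of two opposite sides of the quadrilateral.

\begin{definition}[Splitting sequence]
For generic $\theta$, a \emph{$\theta$--splitting sequence} is a sequence of triangulations $\T_0,\T_1,\dots$ in which $\T_{n+1}$ is obtained by flipping a tallest edge of $\T_n$. We write $H_n$ for the largest height of an edge of $\T_n$.
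\end{definition}

\begin{prop}[Heights and middle corners shrink]\label{shrink}
Along a splitting sequence, $H_n$ is non-increasing and tends to $0$. The largest angle of a middle corner of $\T_n$ also tends to $0$.
\end{prop}

\begin{proof}
Each flip replaces an edge by a less tall one. Suppose $H_n\geq\eta>0$ for all $n$. An edge of height less than $\eta$ is never flipped, so only finitely many such edges ever occur. The heights of all edges that occur thus have a lower bound $\mu>0$. Each flip then lowers the sum of the heights by at least $2\mu$, which is impossible. Hence $H_n\to0$.

By (F1), lengths are bounded below, so the slopes of the edges of $\T_n$ tend uniformly to $\theta$. Thus, for large $n$, each middle corner has angle close to $0$ or close to $\pi$. The two middle corners created by a flip are parts of the two that it destroys. So the largest angle of a middle corner never increases, and stays bounded away from $\pi$.
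\end{proof}

In particular, the slopes of saddle connections are dense in $\RP$. Moreover, for every slope $\theta$, generic or not, there are saddle connections of arbitrarily small $\theta$--height.

\begin{cor}[Extending simplices]\label{extend}
Let $\theta$ be generic, and let $b$ be a tallest member of a simplex $\sigma$. Then $b$ is a tallest edge of some triangulation containing $\sigma$, and is flippable there.
\end{cor}

\begin{proof}
Start a splitting sequence at a triangulation containing $\sigma$, and stop as soon as $H_n\leq\height_\theta(b)$. No member of $\sigma$ has been flipped.
\end{proof}

\begin{prop}[Reaching a saddle connection]\label{reach}
Let $\T_0$ be a triangulation and $y$ a saddle connection. If $\theta$ is generic and close enough to $\slope(y)$, then $y$ is an edge of some term of every $\theta$--splitting sequence starting at $\T_0$.
\end{prop}

\begin{proof}
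Develop $y$ onto a segment of a line $\ell$ in the plane. For a triangulation $\T$ not containing $y$, develop along with $y$ the successive triangles that it traverses. Let $V(\T)$ be the finite set of their vertices, omitting the two ends of $y$. These are the ends of the developed edges that cross $y$. So $V(\T)$ misses $\ell$, and each traversed triangle has vertices on both sides of $\ell$.

Take $\theta$ so close to $\slope(y)$ that the points of $V(\T_0)$ on one side of $\ell$ are higher than all of $y$, and those on the other side are lower than all of $y$. Suppose that $y$ never appears in the sequence. We show by induction that $V(\T_n)\subseteq V(\T_0)$.

Let the next flip replace $c$ by $x$ in a quadrilateral $Q$, and consider a crossing of $y$ with $x$. There, $y$ traverses one of the two triangles of $\T_n$ in $Q$. By the inductive hypothesis, this triangle has a vertex higher than $y$ and a vertex lower than $y$. Its top and bottom vertices, which are the ends of $c$, therefore lie on opposite sides of $\ell$. So $y$ crosses $c$ and traverses the other half of this copy of $Q$ as well. Both ends of $x$ thus lie in $V(\T_n)$, which completes the induction.

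Each $\T_n$ has an edge crossing $y$. This edge joins two points of $V(\T_0)$ on opposite sides of $\ell$, so its height is bounded below independently of $n$. This contradicts $H_n\to0$.
\end{proof}

\section{Detecting corners}\label{sec:corners}

From now on, $\phi\colon\A(S,q)\to\A(S',q')$ is a simplicial isomorphism. We abbreviate $\phi(a)$ to $a'$ and $\phi(\T)$ to $\T'$. Everything proved about $\phi$ also applies to $\phi^{-1}$.

\begin{lem}[Two flips at a corner]\label{twoflips}
Let $a,b$ be two sides of a triangle $T$. There is a strictly convex quadrilateral $Q$ with diagonal $a$ and with $T$ as one half, such that $b$ is flippable in some triangulation containing the sides of $Q$ and one of its diagonals.
\end{lem}

\begin{proof}
Change the charts by a linear map so that $T$ has vertices $(0,0)$, $(1,0)$, $(0,1)$, with $a$ the vertical side and $b$ the hypotenuse. Measure heights by the function $(\xi,\zeta)\mapsto\zeta+\delta\xi$, where $|\delta|$ is small and the corresponding slope is generic.

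For $\delta>0$, the tallest side of $T$ is $a$. By Corollary~\ref{extend}, it is a tallest edge of a triangulation containing $T$. Let $Q$ be the strictly convex quadrilateral around $a$, and $(-r,s)$ its fourth vertex. Then
\[
0<r\leq2\area(S,q)\qquad\text{and}\qquad\delta r<s<1+\delta r .
\]
So $(-r,s)$ is a holonomy vector of length bounded independently of $\delta$, and by (F1) it takes finitely many values. Choosing $\delta$ small enough therefore gives $0<s\leq1$.

Fix this $Q$, let $x$ be its second diagonal, and let $e$ be the side opposite $b$. We now choose $\delta$ afresh. For small $|\delta|$, the heights of $b,e,a,x$ are respectively
\[
1-\delta,\qquad s-\delta r,\qquad 1,\qquad s-\delta(1+r),
\]
and the other two sides of $Q$ are less tall than $b$. If $s=1$ and $r<1$, take $\delta<0$ and $d=a$. Otherwise take $\delta>0$ and $d=x$. In both cases $b$ is a tallest member of the simplex formed by $d$ and the sides of $Q$. Apply Corollary~\ref{extend} again.
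\end{proof}

\begin{cor}[Corners are preserved]\label{corners}
In Lemma~\ref{twoflips}, let $x$ be the second diagonal of $Q$. Then $b'$ is a side of a strictly convex quadrilateral with diagonals $a'$ and $x'$. In particular, two saddle connections form a corner if and only if their images do.
\end{cor}

\begin{proof}
Two distinct flippable edges of a triangulation are sides of a common triangle exactly when their flip partners cross. Indeed, inside a common triangle the two partners run from different vertices to the opposite sides. If there is no common triangle, the two quadrilaterals have disjoint interiors.

Apply this to $b$ and the diagonal $d\in\{a,x\}$ in the triangulation $\T$ given by the lemma. Their flip partners cross, so the same holds for $b'$ and $d'$ in $\T'$. Hence $b'$ is a side of the quadrilateral around $d'$, whose diagonals are $a'$ and $x'$.
\end{proof}

\section{Ordering slopes}\label{sec:slopes}

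A saddle connection $g$ acts as a gate: a sequence of flips among very thin triangles cannot move past the slope of $g$ without using $g$. This will give the continuity of the action of $\phi$ on slopes.

\begin{lem}[Gates]\label{gate}
Let $g$ be a saddle connection of slope $\theta$. There is $\delta>0$ such that if two saddle connections cross $g$, with slopes in $(\theta-\delta,\theta)$ and $(\theta,\theta+\delta)$ respectively, then they cross each other.
\end{lem}

\begin{proof}
Take the two triangles bordering $g$ in some triangulation, and let $\delta$ be smaller than their four angles at the ends of $g$. Suppose the given saddle connections meet $g$ at different points. Their lines then bound a triangle with base in $g$ and base angles less than $\delta$. Its apex lies in the interior of one of the two triangles bordering $g$, so both saddle connections reach it.
\end{proof}

\begin{lem}[Trapping sequences of flips]\label{trap}
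Let $P$ be a finite set of saddle connections, no two of which form a corner, and let $0<\varepsilon<1$. There is a finite set $\B$ of saddle connections, disjoint from $P$, with the following property. If $\T_0,\dots,\T_m$ is a sequence of flips in which no triangulation contains a member of $\B$, then the slopes of any two edges that occur are within $\varepsilon$ of each other.
\end{lem}

\begin{proof}
Choose saddle connections $g_1,\dots,g_k\notin P$ whose slopes cut $\RP$ into arcs of length less than $\varepsilon/2$. Choose $\delta<\varepsilon/4$ satisfying Lemma~\ref{gate} for every $g_i$. Let $\B$ consist of all saddle connections outside $P$ of length at most $L$, where $L$ is large enough that $\B$ contains every $g_i$.

Suppose a triangulation avoids $\B$. Of any two sides of one of its triangles, at least one is longer than $L$. The sine of the angle between them is thus at most $2\area(S,q)/(l_0L)$, where $l_0$ is the least length of a saddle connection. The surface is connected and the number of triangles is fixed. So, for $L$ large, all slopes of the triangulation lie in an arc of length less than $\delta$.

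Now take a sequence as in the statement. Lift its slopes to $\R$ so that those of each $\T_j$ lie in an interval of length less than $\delta$, and edges that survive a flip keep their lifts. Suppose two lifted slopes differ by more than $\varepsilon$. Then a lift $\theta$ of some $\slope(g_i)$ lies between them, at distance more than $\delta$ from both. So one triangulation in the sequence has all its slopes below $\theta$, and another has all its slopes above $\theta$.

For each $j<m$, some edge $e_j\in\T_j\cap\T_{j+1}$ crosses $g_i$. Otherwise $g_i$ would complete $\T_j\cap\T_{j+1}$ to a triangulation, and would belong to $\T_j$ or $\T_{j+1}$. The lifted slopes of the $e_j$ differ from $\theta$ and occur on both sides of it. Hence, for some $j$, the slopes of $e_{j-1},e_j\in\T_j$ lie on opposite sides of $\theta$, within $\delta$ of it. By Lemma~\ref{gate} these two edges of $\T_j$ cross, a contradiction.
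\end{proof}

\begin{prop}[The circle of slopes]\label{circle}
There is a homeomorphism $h\colon\RP\to\RP$ such that $\slope(a')=h(\slope(a))$ for every saddle connection $a$.
\end{prop}

\begin{proof}
Fix $\theta_0\in\RP$ and $0<\varepsilon<1$.

\textbf{Claim:} There are a saddle connection $b$ and a neighbourhood $U$ of $\theta_0$ such that $\slope(y')$ is within $\varepsilon$ of $\slope(b')$ whenever $\slope(y)\in U$.

The saddle connections of slope $\theta_0$ form a finite, possibly empty, set. Let $P$ be its image under $\phi$. By Corollary~\ref{corners}, no two members of $P$ form a corner. Let $\B$ be given by Lemma~\ref{trap} on $(S',q')$. No member of $\phi^{-1}(\B)$ has slope $\theta_0$. We can therefore choose $\eta>0$, and then a saddle connection $b$, such that
\[
\height_\theta(b)<\eta<\height_\theta(g)\qquad\text{for all }g\in\phi^{-1}(\B)
\]
holds at $\theta=\theta_0$. These inequalities persist on an open neighbourhood $U$ of $\theta_0$. Fix a triangulation $\T_0$ containing $b$.

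Let $\slope(y)\in U$. Choose a generic $\theta\in U$ so close to $\slope(y)$ that $\height_\theta(y)<\eta$ and Proposition~\ref{reach} applies. Take a $\theta$--splitting sequence from $\T_0$, and let $n$ be the first index with $H_n<\eta$. Before time $n$, only edges of height at least $\eta$ are flipped. Thus $b\in\T_n$, and $y\in\T_m$ for some $m\geq n$. The triangulations $\T_n,\dots,\T_m$ avoid $\phi^{-1}(\B)$. Applying Lemma~\ref{trap} to their images proves the claim.

Let $R\subset\RP\times\RP$ be the closure of the set of pairs $(\slope(a),\slope(a'))$. By density of slopes and compactness, $R$ has a point with any given first coordinate. By the claim, it has only one. The same argument for $\phi^{-1}$ applies to the second coordinate. So $R$ is the graph of a bijection $h$, which is a homeomorphism because $R$ is compact.
\end{proof}

Replacing $(S',q')$ by its mirror image if necessary, \emph{we assume from now on that $h$ preserves orientation}. This affects neither the complex nor the conclusion of Theorem~\ref{main}.

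\begin{cor}[Oriented corners are preserved]\label{arrows}
We have $a\to b$ if and only if $a'\to b'$.
\end{cor}

\begin{proof}
Let $[a,b,c]$ be a triangle, and take $x$ as in Corollary~\ref{corners}. By Remark~\ref{labels}, the slopes of $a,b,x$ are in anticlockwise order, and hence so are those of $a',b',x'$. Since $b'$ is a side of a strictly convex quadrilateral with diagonals $a'$ and $x'$, the same remark gives $a'\to b'$. The converse follows using $\phi^{-1}$.
\end{proof}

\section{Detecting triangles}\label{sec:triangles}

If $a,g\in\T$ and $a\to g$, the corner in question need not belong to $\T$, because other edges of $\T$ may enter it. However, a narrowest such corner does belong to $\T$. This identifies one of two opposite sides of a convex quadrilateral, and the other diagonal identifies the second.

\begin{prop}[Sides of quadrilaterals]\label{sides}
Let $a$ be flippable in $\T$, and let $[a,b,c]$ and $[a,e,f]$ be the triangles bordering it. Then the triangles of $\T'$ bordering $a'$ are
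\[
\text{either}\quad[a',b',c']\ \text{and}\ [a',e',f'],\qquad\text{or}\quad[a',b',f']\ \text{and}\ [a',e',c'].
\]
\end{prop}

\begin{proof}
Let the flip replace $a$ by $x$ and produce $\T^*$. Define $\Next(a,\T)$ to be the set of edges minimising $\angle(a,g)$ among all $g\in\T$ with $a\to g$. Define $\Prev(x,\T^*)$ to be the set of edges minimising $\angle(g,x)$ among all $g\in\T^*$ with $g\to x$. Both definitions involve only the relation $\to$ and the cyclic order of slopes, so $\phi$ respects them.

Suppose $g\in\T$ and $a\to g$. Turn anticlockwise from $a$ through the corresponding corner. The first edge of $\T$ that we meet is $b$ or $e$, and we meet it strictly before $g$ unless it is $g$. So $\Next(a,\T)$ consists of whichever of $b,e$ minimise $\angle(a,\cdot)$. Turning clockwise from $x$ shows likewise that $\Prev(x,\T^*)$ consists of whichever of $b,e$ minimise $\angle(\cdot,x)$. By Remark~\ref{labels},
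\[
\angle(a,b)+\angle(b,x)=\angle(a,x)=\angle(a,e)+\angle(e,x).
\]
It follows that $\{b,e\}=\Next(a,\T)\cup\Prev(x,\T^*)$.

The same formula holds on $(S',q')$. Thus $\{b',e'\}$ is the pair of opposite sides that follow $a'$ in the two triangles bordering $a'$. Exchanging the roles of $a$ and $x$ shows that $\{c',f'\}$ is the other pair. The statement lists the two ways of matching these pairs.
\end{proof}

Say that $\phi$ \emph{preserves} a triangle if the images of its sides are the sides of a triangle.

\begin{prop}[Triangles are preserved]\label{triangles}
Suppose $\phi$ does not preserve a triangle $T=[a,b,c]$. Then $(S,q)$ is a pillowcase, and $\phi\circ\iota$ preserves all triangles of some triangulation.
\end{prop}

\begin{proof}
By Corollary~\ref{arrows}, there is a triangle of the form $[a',b',\cdot\,]$. We first show that it is unique. Such a triangle is determined by the end of $a'$ at which its corner $a'\to b'$ lies. So if there are two, say $[a',b',c_1']$ and $[a',b',c_2']$, then they lie on opposite sides of $a'$ and develop onto the halves of a parallelogram. Since $c_1'$ and $c_2'$ are parallel, they do not cross, and both triangles lie in one triangulation. Proposition~\ref{sides} for $\phi^{-1}$ now gives triangles $[a,b,c_1]$ and $[a,b,c_2]$ on the two sides of $a$. Their corners $a\to b$ occupy both ends of $a$, so one of them is $T$. Then $T$ is preserved, a contradiction.

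The same holds at the other corners of $T$. We may therefore define $\bar a,\bar b,\bar c$ by requiring that
\begin{equation}\label{three}
[a',b',\bar c'],\qquad[b',c',\bar a'],\qquad[c',a',\bar b']
\end{equation}
be triangles on $(S',q')$.

By Lemma~\ref{twoflips}, the side $a$ is flippable in some triangulation containing $T$. Let $[a,e,f]$ be the other triangle bordering it. As $T$ is not preserved, the second alternative of Proposition~\ref{sides} holds, with $e\neq b$ and $f\neq c$. Comparing with \eqref{three} gives $e=\bar b$ and $f=\bar c$. Repeating this for $b$ and $c$, we obtain triangles
\begin{equation}\label{four}
[a,b,c],\qquad[a,\bar b,\bar c],\qquad[b,\bar c,\bar a],\qquad[c,\bar a,\bar b]
\end{equation}
on $(S,q)$, with $\bar a\neq a$, $\bar b\neq b$, and $\bar c\neq c$.

Any two of these six saddle connections are sides of one of the triangles \eqref{four}, or opposite sides of one of the three quadrilaterals just used. So they are distinct and lie in a triangulation $\T$. Each borders two of the four triangles, which therefore make up the whole surface. The twelve corners fit together in the four cycles
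\[
a\to b\to\bar c\to a,\quad b\to c\to\bar a\to b,\quad c\to a\to\bar b\to c,\quad\bar a\to\bar b\to\bar c\to\bar a .
\]
Thus the surface is a tetrahedron. Its four cone angles sum to $4\pi$, so they all equal $\pi$ and $(S,q)$ is a pillowcase.

Unfolding the other three faces around $T$ gives a large triangle whose sides have the vertices of $T$ as midpoints; see Figure~\ref{fig}. Hence $\bar a,\bar b,\bar c$ are parallel to $a,b,c$, and are their images under $\iota$. The triangulation $\T'$ has six edges and contains the three triangles \eqref{three}. Its fourth triangle must then have sides $\bar a',\bar b',\bar c'$. So $\phi\circ\iota$ preserves all four triangles \eqref{four}.
\end{proof}

\section{Rigidity}\label{sec:rigid}

It remains to assemble the triangles into an affine map.

\begin{prop}[Constructing the affine map]\label{affine}
Suppose $\phi$ preserves all triangles of some triangulation $\T_0$. Then $\phi$ is induced by exactly two affine diffeomorphisms if $(S,q)$ is a once-marked torus, and by exactly one otherwise.
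\end{prop}

\begin{proof}
At each flippable edge of $\T_0$, the first alternative of Proposition~\ref{sides} holds. By Remark~\ref{labels}, the two triangles created by the flip are preserved too. So the hypothesis holds for every triangulation $\T$ obtained from $\T_0$ by flips. We consider only these triangulations.

\emph{A linear map for each triangle.}
Lift $h$ to a homeomorphism $\tilde h$ of the circle of directions $\R/2\pi\Z$. It commutes with the antipodal map, and so takes half-circles to half-circles. For a holonomy vector $v$ of a saddle connection $a$, let $v'$ be the holonomy vector of $a'$ whose direction is the image under $\tilde h$ of the direction of $v$. Note that $(-v)'=-v'$.

Let $T$ be a triangle of $\T$, with side vectors satisfying $v_1+v_2+v_3=0$. Since $T$ is preserved, the vectors $v_1',v_2',v_3'$ satisfy a linear relation with coefficients $\pm1$. Like the $v_i$, they do not lie in a closed half-plane, so the signs agree and $v_1'+v_2'+v_3'=0$. There is thus a unique linear map $L_T$ with $L_Tv_i=v_i'$ for all $i$. It does not depend on the chart used to develop $T$.

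\emph{The average is invariant under flips.} Put
\[
M=\sum_{T\text{ a triangle of }\T}\area(T)\,L_T .
\]
Develop the quadrilateral $Q$ of a flip in the plane. For either diagonal, there is a continuous map $Q\to\R^2$ with derivative $L_T$ on each half $T$. Both maps send each side vector $v$ of $Q$ to $v'$, so they agree on $\partial Q$ up to a translation. By Green's theorem, their derivatives have the same integral over $Q$. Hence $M$ does not depend on $\T$.

\emph{The linear maps coincide.}
Let $u\neq0$ be a vector of generic slope $\theta$, and follow a $\theta$--splitting sequence from $\T_0$. In each triangle $T$ of $\T_n$, the vector $u$ is a positive combination of holonomy vectors $v_1,v_2$ of the two sides at the middle corner. By Proposition~\ref{shrink}, the directions of $v_1$ and $v_2$ tend to that of $u$, uniformly in $T$. Now $L_Tu$ is a positive combination of $v_1'$ and $v_2'$. So, for large $n$, all the $L_Tu$ are non-zero and lie in an arbitrarily narrow cone about the image of the direction of $u$ under $\tilde h$. Summing, we find that $Mu$ is non-zero and has slope $h(\theta)$.

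As $h$ is injective, $M$ is invertible, and by continuity it induces $h$ on all of $\RP$. For a triangle $T$ of $\T_0$, the map $M^{-1}L_T$ fixes the three slopes of $T$, and is therefore a scalar. The maps $L_T$ of two neighbouring triangles agree on the vector of their common side, so the scalars are equal. By connectedness, all the $L_T$ equal one linear map $L$. It preserves orientation because $h$ does.

\emph{Gluing.}
Send each triangle $T$ of $\T_0$ to a triangle $T'$ of $\T_0'$ whose sides are the images of those of $T$. Except on a once-marked torus, triangles are determined by their sides, and this defines a unique bijection. On a once-marked torus, both triangulations consist of two triangles with the same sides, and there are two bijections.

Fix such a bijection. Let $F|_T\colon T\to T'$ be the affine map taking each side $a$ to $a'$. Its derivative is $\pm L$. The two triangles bordering an edge $a$ go to the two triangles bordering $a'$, preserving orientation, so the two maps agree along $a$. Thus $F$ is a homeomorphism. When the two triangles are developed side by side, the derivatives are $\pm L$ and agree on the common edge, so they are equal. Hence $F$ is an affine diffeomorphism.

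The maps $F$ and $\phi$ agree on the edges of $\T_0$, and both respect flip partners. By Proposition~\ref{reach}, they agree on every saddle connection. Conversely, any affine diffeomorphism inducing $\phi$ defines one of the above bijections of triangles, and is determined by it. This gives the stated count.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $(S,q)$ is not a pillowcase, then $\phi$ preserves all triangles by Proposition~\ref{triangles}. Proposition~\ref{affine} gives (i) and (ii).

If $(S,q)$ is a pillowcase, then Proposition~\ref{triangles} shows that Proposition~\ref{affine} applies to $\phi$ or to $\phi\circ\iota$, which have the same action on slopes. So one of them is induced by a unique affine diffeomorphism. They cannot both be induced by affine diffeomorphisms, since then $\iota$ would be too, contrary to Lemma~\ref{swap}. This gives (iii). In each case we have produced an affine diffeomorphism from $(S,q)$ to $(S',q')$.
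\end{proof}

\end{document}
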